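\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}\ }

\title{Ricci flow with surgery at equally spaced times on 4-manifolds with positive isotropic curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of Huang's classification of complete 4-manifolds with uniformly positive isotropic curvature, bounded geometry and no essential incompressible space form. We do surgery at equally spaced times, along all sufficiently thin necks. Only smooth Ricci flows then need to be analysed. The proof uses no entropy, reduced volume, standard solution or canonical neighborhood assumption. It includes the compact case, due to Hamilton and Chen--Zhu.
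\end{abstract}

\section{Introduction}

In [Hu1] H. Huang extended the work of Hamilton [H6] and Chen--Zhu [CZ] on positive isotropic curvature (PIC) to open 4-manifolds, following the three-dimensional work of Bessi\`eres, Besson and Maillot [BBM]. The purpose of this note is to give a simpler proof of his result.

\hd{Theorem 1.1.} {\it Let $X$ be a complete connected Riemannian 4-manifold which has uniformly PIC and bounded geometry, and contains no essential incompressible space form. Then $X$ is diffeomorphic to a finite or infinite connected sum of copies of $\Sp^4$, $\RP^4$, $\Sp^3\times\Sp^1$ and $\Sp^3\widetilde\times\Sp^1$.}

\medskip
We recall the terms. With respect to $\Lambda^2=\Lambda^2_+\oplus\Lambda^2_-$ the curvature operator is
\[ Rm=\begin{pmatrix}A&B\\ B^T&C\end{pmatrix}. \]
Let $a_i$ and $c_i$ be the eigenvalues of $A$ and $C$, and $b_i$ the singular values of $B$, in increasing order. The metric has {\it uniformly PIC} if $a_1+a_2\ge c$ and $c_1+c_2\ge c$ for some $c>0$. It has {\it bounded geometry} if its curvature is bounded and its injectivity radius is bounded below. An embedded $\Sp^3/\Gamma$ is {\it incompressible} if it is $\pi_1$-injective. It is then {\it essential}, except when $\Gamma=1$, or when $\Gamma=\mathbb Z_2$ and it is one-sided.

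Connected sums are taken along locally finite graphs, as in [BBM]: one places a closed manifold at each vertex, removes a ball for each incident edge, and glues the boundary spheres by diffeomorphisms. A sum may have a single summand. We call a connected 4-manifold {\it standard} if it satisfies the conclusion of Theorem 1.1.

The earlier proofs ([CZ], [Hu1], and the generalizations [CTZ], [Hu2]) follow Perelman [P2], as do the results in higher dimensions [B], [BT]. Surgery is triggered by large curvature, and the surgery times may be very close together. Noncollapsing and canonical neighborhoods must therefore be proved for flows with surgery. This requires reduced volume in the presence of surgeries, the standard solution and its stability, and a simultaneous induction on three sequences of parameters. On open manifolds there is also the question whether the canonical neighborhood condition is open in time.

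We proceed differently. We fix a small $\tau>0$. At each of the times $\tau,2\tau,\dots$ we cut along a maximal disjoint family of {\it all} necks of curvature at least $1/(2\tau)$, and keep one nonstandard component. Two facts then feed each other.
\begin{itemize}
\item Since the flow has been smooth for time $\tau$, the component we keep has scalar curvature $R\le K/\tau$ (Proposition 3.2).
\item Since no thin neck is left, the flow stays smooth for another time $\tau$ (Proposition 3.3).
\end{itemize}
So a nonstandard manifold could be flowed forever, which is impossible when $\inf R>0$. No noncollapsing theorem is needed, because Hamilton's pinching prevents collapse at points of high curvature.

The surgery scheme and these two propositions are, as far as we know, new. The tools are older. The pinching estimates and the operation on a single neck are Hamilton's [H6]. Maximal families of necks and Lemma 3.1 come from [BBM] and [Hu1]. Lemma 2.2 is a local form of the splitting lemmas of [CZ], and Lemma 2.5 is the argument of [P1, 11.5--11.6]. Appendix A is a noncompact version of a result in [H6, Section C4]. Case 1 of Appendix B localizes the injectivity radius estimate of Hamilton [H5, \S25] and Chow--Knopf--Lu [CKL], which goes back to [GM]. Proposition 2.7 is known for $\kappa$-noncollapsed solutions ([CZ]; see [BN], [CL] for their classification), and our proof without that hypothesis uses methods of [H5]. Proposition 3.3 is close in spirit to the long-time existence results for open nonnegatively curved manifolds in [CW].

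Section 2 concerns smooth solutions. In Section 3 we define the surgery and prove Theorem 1.1. Appendix A excludes quotient necks, and Appendix B proves the compactness theorem used throughout.

\section{Smooth solutions with uniformly PIC}

An {\it $\eta$-neck of curvature $Q$} is the image of an embedding $\psi$ of $\Sp^3\times[-\eta^{-1},\eta^{-1}]$ such that $Q\psi^*g$ is $\eta$-close in $C^{[1/\eta]}$ to the round cylinder of scalar curvature 1. Its {\it central sphere} is $\psi(\Sp^3\times\{0\})$, and the points of this sphere are its {\it centers}. All limits are pointed and are taken along subsequences.

We use freely Shi's existence theorem and local derivative estimates [S], Hamilton's compactness theorem and maximum principles (see [CLN], [CCG]), and comparison geometry. We also use the following results.
\begin{enumerate}
\item[(F1)] A closed 3-manifold of positive curvature is diffeomorphic to a spherical space form [H1]. A closed 4-manifold with $Rm>0$ is diffeomorphic to $\Sp^4$ or $\RP^4$ [H2].
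\item[(F2)] On a complete solution on $(0,1]$ with bounded curvature and $Rm\ge0$, the function $tR(x,t)$ is nondecreasing in $t$ [H3].
\item[(F3)] A complete simply connected eternal solution with bounded curvature and $Rm>0$, on which $R$ attains its space-time maximum, is a steady gradient soliton [H4].
\item[(F4)] A nonflat complete noncompact ancient solution with bounded curvature and $Rm\ge0$ has asymptotic volume ratio zero [P1, 11.4--11.5].
\item[(F5)] A complete noncompact $n$-manifold with $\sec>0$ is diffeomorphic to $\R^n$. If also $\sec\le k$, then $\inj\ge\pi/\sqrt k$ ([GM], [CLN]).
\item[(F6)] Let $M^4$ be complete and noncompact with $\sec\ge0$. For a universal $\eta_0>0$, the $\eta_0$-necks of $M$ have curvature bounded above by a constant depending on $M$. If $y_j\to\infty$ and $Q_jd(x,y_j)^2\to\infty$, then any smooth limit of $(M,Q_jg,y_j)$ splits off a line [CZ, Propositions 2.2 and 2.3].
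\end{enumerate}

\hd{Theorem 2.1} (Hamilton [H6, B1.1, B2.3, D3.1]; see also [CZ, Lemmas 2.1 and 5.3]). {\it There are universal constants $\delta\in(0,10^{-3})$ and $C_0$ with the following property. Given $c,K_0,T>0$, there are constants $\varrho,\Psi,Q_0$ and a system of pointwise inequalities for the curvature, depending on $t\in[0,T]$ and called the {\em pinching condition}, such that:

i. The condition holds at $t=0$ if $a_1+a_2\ge c$, $c_1+c_2\ge c$ and $|Rm|\le K_0$. It is preserved by complete Ricci flows with bounded curvature.

ii. It implies PIC, $|Rm|\le\Psi R$, $a_1+\varrho>0$, $c_1+\varrho>0$ and, with $z=\sqrt{(a_1+\varrho)(c_1+\varrho)}$,
\begin{equation}
\max\{a_3,b_3,c_3\}\le\Psi\min\{a_1+\varrho,\,c_1+\varrho\},\qquad \frac{b_3}{z}\le1+\frac{\Psi}{\max\{\ln z,2\}}.
\end{equation}

iii. One can cut a $\delta$-neck of curvature $Q\ge Q_0$ along its central sphere and attach two 4-balls ({\em caps}), without changing the metric elsewhere, so that the pinching condition is preserved. On the caps, $R$ is at least its minimum on the neck. After scaling by $Q$, the caps have curvature, diameter and volume at most $C_0$, and injectivity radius at least $C_0^{-1}$.}

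\medskip
Hamilton's inequalities define closed convex sets preserved by his ODE, so (i) holds in the noncompact case by the maximum principle of [CCG, Chapter 12]. We may decrease $\delta$, and we take it small enough for the elementary properties of necks used below, with $2\delta\le\eta_0$.

Let $X$ be as in Theorem 1.1. Put $R_0=\inf_XR>0$ and $T=2/R_0$, and fix a pinching condition satisfied by $X$. Let $\cC$ be the closed cone of curvature tensors with
\[ a_1,c_1\ge0,\qquad \max\{a_3,b_3,c_3\}\le\Psi\min\{a_1,c_1\},\qquad b_3^2\le a_1c_1 . \]
On $\cC$ we have $Rm\ge0$. By (2.1), if $Rm_k$ are pinched, $\lambda_k\to0$, and $\lambda_kRm_k$ are bounded, then
\begin{equation}
\dist(\lambda_kRm_k,\cC)\to0 .
\end{equation}

\hd{Definition.} A {\it good solution} is a complete Ricci flow with bounded geometry on a compact subinterval of $[0,T)$, such that the manifold is connected, nonstandard and has no essential incompressible space form, the pinching condition holds, and
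\begin{equation}
R\ge (R_0^{-1}-t/2)^{-1}.
\end{equation}

Since $\partial_tR\ge\Delta R+R^2/2$, a good solution stays good as long as its curvature is bounded. In particular it cannot reach time $T$.

\hd{Definition.} A {\it quotient neck} is an embedded $\Sigma\times[-3,3]$ on which the metric, after scaling, has $C^2$-distance less than $\varepsilon_0$ from a product $g_\Sigma+ds^2$. Here $\Sigma$ is a closed connected 3-manifold with $\pi_1(\Sigma)\neq1$ and $1/7<\sec(g_\Sigma)<1/5$, and $\varepsilon_0$ is a small universal constant. A complete connected Ricci flow is {\it admissible} if no time slice contains a quotient neck and, in case the manifold is closed, it is nonstandard and has no essential incompressible space form.

\medskip
Good solutions are admissible, by Lemma A.1 and (F1). Containing a quotient neck is an open condition, so complete noncompact limits of admissible flows are admissible.

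\hd{Lemma 2.2.} {\it Let $g(t)$, $t\in(a,b]$, be a Ricci flow with $Rm\in\cC$ on a connected, possibly incomplete, 4-manifold. Then each $g(t)$ is flat, or has $Rm>0$, or is locally isometric to a round cylinder $\Sp^3\times\R$.}

\hd{Proof.} By the strong maximum principle [H2, \S8] the image of $Rm$ at time $t$ is parallel, so it is the holonomy algebra. If it is nonzero, then $a_1,c_1>0$, so it projects onto both summands of $\mathfrak{so}(3)\oplus\mathfrak{so}(3)$. A proper subalgebra with this property is the graph of an isomorphism, that is, the stabilizer of a vector. In that case the metric is locally a product $Y^3\times\R$. Then $a_1=c_1$ and $b_3$ are the same multiple of the least and of the greatest sectional curvature of $Y$. So $b_3^2\le a_1c_1$ and Schur's lemma show that $Y$ is round. \qed

\medskip
The next result, proved in Appendix B, has no hypothesis on the injectivity radius.

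\hd{Proposition 2.3.} {\it Let $(M_k,g_k(t),x_k)$, $t\in(-\alpha_k,0]$, be admissible flows with $\alpha_k\to\alpha\in(0,\infty]$, $R(x_k,0)=1$ and $\sup\dist(Rm,\cC)\to0$. Suppose that for all $r>0$ and $\beta<\alpha$ the curvature on $B_{g_k(0)}(x_k,r)\times[-\beta,0]$ is bounded independently of large $k$. Then a subsequence converges smoothly to a complete noncompact admissible flow on $(-\alpha,0]$ with $Rm\in\cC$. Its final slice is one of:
\begin{enumerate}
\item[(a)] a metric on $\R^4$ with $Rm>0$;
\item[(b)] the round $\Sp^3\times\R$;
\item[(c)] the quotient of (b) by $(p,s)\mapsto(-p,-s)$.
\end{enumerate}}

Note that $R>0$ in all three cases, and that only (b) contains a line.

\hd{Definition.} An {\it $\varepsilon$-solution} is an admissible flow on $[0,1]$ with
\begin{equation}
\dist(Rm,\cC)\le\varepsilon,\qquad tR(x,t)\le t'R(x,t')+\varepsilon\quad\text{for } t\le t'.
\end{equation}

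\hd{Lemma 2.4.} {\it Given $N,\varepsilon>0$, there is $\tau(N,\varepsilon)>0$ with the following property. A good solution on an interval of length $\tau\le\tau(N,\varepsilon)$, with $R\le N/\tau$, becomes an $\varepsilon$-solution when it is rescaled to $[0,1]$.}

\hd{Proof.} The first inequality in (2.4) follows from (2.2). Suppose the second fails at $x_k$ and $t_k\le t_k'$, for rescaled solutions with $\tau_k\to0$. Since $R\le N$, we have $R(x_k,t_k)\ge\varepsilon$ and $t_k\ge\varepsilon/N$. Proposition 2.3 bounds the injectivity radius at $(x_k,t_k)$ from below. So there is a complete limit on $(0,1]$ with bounded curvature and $Rm\ge0$, and it violates (F2). \qed

\medskip
For a sequence of $\varepsilon_k$-solutions with $\varepsilon_k\to0$, (2.4) turns curvature bounds at time 1 into bounds at earlier times. Thus, when we rescale at $(x_k,1)$ by $R(x_k,1)\ge\text{const}>0$, Proposition 2.3 applies as soon as the curvature {\it at the final time} is bounded at bounded distances. If $R(x_k,1)\to\infty$, the limit is ancient and its scalar curvature is nondecreasing in time. We call any flow with these two properties and those of the limit in Proposition 2.3 an {\it ancient model}.

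We also recall the usual point selection. If $R(p_k)\rho_k^2\to\infty$, maximize $R(y)(\rho_k-d(p_k,y))^2$ over $B(p_k,\rho_k)$. This gives balls $B(q_k,r_k)\subset B(p_k,\rho_k)$ with
\begin{equation}
R(q_k)\ge R(p_k),\qquad R(q_k)r_k^2\to\infty,\qquad R\le4R(q_k)\ \text{ on }B(q_k,r_k).
\end{equation}

Call a point $y$ {\it thick} if $R(y)>0$ and $\vol B(y,R(y)^{-1/2})\ge R(y)^{-2}$. A center of a $\delta$-neck satisfies this inequality strictly.

\hd{Lemma 2.5.} {\it Consider $\varepsilon_k$-solutions with $\varepsilon_k\to0$, and points $y_k$ which are thick at time 1, with $R(y_k,1)\ge\text{\rm const}>0$. Then the rescalings at $(y_k,1)$ by $R(y_k,1)$ subconverge as in Proposition 2.3.}

\hd{Proof.} Otherwise, after rescaling, $R(p_k)\to\infty$ for some points $p_k$ at bounded distance from $y_k$. Choose $q_k$ as in (2.5) with $\rho_k=1$. Since $y_k$ is thick, Bishop--Gromov gives $w>0$ with $\vol B(q_k,r)\ge wr^4$ for all $r\le1$. The rescalings at $q_k$ converge to an ancient model with bounded curvature and positive asymptotic volume ratio. This contradicts (F4). \qed

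\medskip
The next lemma propagates necks along a minimizing geodesic.

\hd{Lemma 2.6.} {\it For every sufficiently large $\Lambda$ there are $\Lambda',\varepsilon>0$ with the following property. Let $\gamma:[0,L]\to M$, $L\le\infty$, be a unit speed minimizing geodesic at time 1 of an $\varepsilon$-solution, and write $R(s)=R(\gamma(s),1)$. Suppose that $\gamma(s_0)$ is thick, that $s_0^2R(s_0)\ge\Lambda'$, and that
\[ R(s)\ge1,\qquad (L-s)^2R(s)\ge\Lambda\qquad\text{for } s\in[s_0,s_1]. \]
Then for all $s\in[s_0,s_1]$ the point $\gamma(s)$ is a center of a $\delta$-neck, and $s^2R(s)>\Lambda$.}

\hd{Proof.} Lemma 2.5 gives the following two statements about a thick point $y$ with $R(y)\ge1$. Put $r=(\Lambda/R(y))^{1/2}$.

(1) If $\Lambda$ is large, $\varepsilon$ is small, and $y$ is the midpoint of a minimizing geodesic of length $2r$, then $y$ is a center of a $\delta$-neck. Indeed, a limit of counterexamples contains a line, so it is the round cylinder.

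(2) Given $\Lambda$, there is $D\ge1$ such that $R\le DR(y)$ on $\overline{B(y,r)}$, if $\varepsilon$ is small.

Put $\Lambda'=2D\Lambda$. Let $[s_0,s_*]\subset[s_0,s_1]$ be the largest interval on which $\gamma(s)$ is thick and $s^2R(s)\ge\Lambda$. On this interval $\gamma(s)$ is a center of a $\delta$-neck by (1), so it is strictly thick. Also $s^2R(s)>\Lambda$ there, since in case of equality (2) would give $s_0^2R(s_0)\le s^2DR(s)=\Lambda'/2$. By continuity $s_*=s_1$. \qed

\hd{Proposition 2.7.} {\it Let $(M,g(t))$, $t\le0$, be an ancient model, and let $x\in M$ and $\eta>0$. Then at time 0 there are one or two $\eta$-necks, not containing $x$, whose central spheres separate $x$ from infinity.}

\hd{Proof.} This is clear in cases (b) and (c), so assume (a). Put
\[ \mathcal A=\sup_y R(y,0)\,d_0(x,y)^2 . \]

\hd{Claim 1.} If $\mathcal A=\infty$, the conclusion holds.

Choose $p_j\to\infty$ with $R(p_j)d(x,p_j)^2\to\infty$, and $q_j$ as in (2.5) with $\rho_j=d(x,p_j)/2$. The rescalings at $q_j$ converge by Proposition 2.3, and the limit is the cylinder by (F6). So $q_j$ is a center of an $\eta_j$-neck, where $\eta_j\to0$ and the necks leave every compact set. The central sphere $S_j$ divides $M\cong\R^4$ into a bounded and an unbounded side.

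Suppose that $x$ is on the unbounded side for infinitely many $j$. Take $p_j'$ in the neck, on the bounded side, at distance $100R(q_j)^{-1/2}$ from $S_j$. Segments from $x$ to $p_j'$ subconverge to a ray. Fix a large $j$, and then a point $q$ very far out on this ray. In the triangle $xp_j'q$ the angle at $x$ is small. The angle at $p_j'$ is less than $\pi/3$, since both sides must run along the neck to $S_j$. The comparison angle at $q$ is small. By Toponogov's theorem all three comparison angles are less than $\pi/3$, which is absurd. This proves Claim 1.

\hd{Claim 2.} A steady gradient soliton with $Rm>0$, on which $R$ attains its maximum, has $\mathcal A=\infty$.

Write $Ric=\nabla^2f$. Then $\nabla R=-2Ric(\nabla f)$ and $R+|\nabla f|^2$ is constant. So $f$ is strictly convex and has a critical point. Near infinity $f$ is therefore comparable to the distance function, and $|\nabla f|$ is bounded above and below.

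Suppose that $R=O(f^{-2})$. The level set $\{f=s\}$ has mean curvature at most $R/|\nabla f|=O(s^{-2})$, so its area stays bounded as $s\to\infty$. The tensor $G=\frac12Rg-Ric$ is positive definite and divergence free, so
\[ \operatorname{div}(G(\nabla f))=\langle G,Ric\rangle>0 . \]
Hence the flux of $G(\nabla f)$ through $\{f=s\}$ is positive and increasing. But it is $O(s^{-2})$. This proves Claim 2.

\medskip
It remains to exclude $\mathcal A<\infty$. In this case the curvature is bounded on $M\times(-\infty,0]$. Every slice has $Rm>0$ by Lemma 2.2: $\R^4$ has no complete locally cylindrical metric, and a flat slice would stay flat.

{\it Case 1: $|t|R$ is bounded.} By (F5), $\inj(g(t))\ge\text{const}\cdot\sqrt{|t|}$. Let $d_0(x,y)=2r$ and $t=-r^2$. Then $\vol_tB_t(y,r)\ge\text{const}\cdot r^4$. This ball is contained in $B_0(y,r)$, where $R\le\mathcal A/r^2$ at all times. So its volume decreases by a factor of at most $e^{\mathcal A}$ up to time 0. Thus $\vol_0B_0(x,3r)\ge\text{const}\cdot r^4$ for all $r$, contradicting (F4).

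{\it Case 2: $|t|R$ is unbounded.} As in [H5, \S16], choose $(x_j,t_j)$ at which $|t|(t+j)R$ is at least $1-1/j$ times its supremum over $M\times[-j,0]$. By (F5) the rescalings at $(x_j,t_j)$ converge to an eternal solution with $R\le1$, and $R=1$ at the base point. Cylinders are not eternal, so $Rm>0$, and the limit is a steady gradient soliton by (F3). By Claims 1 and 2, every ray from its base point crosses arbitrarily precise necks which do not contain that point.

Fix $\Lambda>\mathcal A$ and $\Lambda'$ as in Lemma 2.6. It follows that for some large $j$, a ray $\gamma$ of $g(t_j)$ from $x_j$ has a thick point $\gamma(s_0)$ with $s_0^2R(\gamma(s_0),t_j)\ge\Lambda'$. For every $\sigma>0$, the flow on $[t_j-\sigma,t_j]$ rescales to a $0$-solution. Taking $\sigma$ arbitrarily large, Lemma 2.6 gives
\[ s^2R(\gamma(s),t_j)>\Lambda\qquad\text{for all } s\ge s_0 . \]
On the other hand $d_{t_j}-d_0$ is bounded, because the curvature is bounded [P1, 8.3(b)], and $R(\cdot,t_j)\le R(\cdot,0)$. So the upper limit of the left side is at most $\mathcal A$, a contradiction. \qed

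\section{Existence of surgical solutions with a fixed time step}

\hd{Lemma 3.1.} {\it Cut a connected 4-manifold $M$ along a locally finite family of disjoint two-sided 3-spheres, and attach balls.

i. If all resulting components are standard, so is $M$.

ii. If $M$ has no essential incompressible space form, neither has any resulting component.}

\hd{Proof.} In each component the attached balls form a locally finite disjoint family. By an ambient isotopy we can shrink each of them near any one of its interior points.

i. Shrink them so that they miss the spheres of a connected sum decomposition. Each summand then contains finitely many of them. Adding an edge for each cut gives a locally finite graph which describes $M$. (Loops and multiple edges can be removed by inserting copies of $\Sp^4$.)

ii. Let $M_+$ be a component, and $W\subset M$ the complement of its balls. After shrinking the balls, a given space form in $M_+$ lies in $W$. By van Kampen's theorem $\pi_1(W)=\pi_1(M_+)$ injects into $\pi_1(M)$. The normal bundle is unchanged. \qed

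\hd{Definition} ({\it $\tau$-surgery}). Let $(M,g(t))$ be a good solution on $[t_0-\tau,t_0]$, where $1/(2\tau)\ge Q_0$. At time $t_0$ choose a maximal family of pairwise disjoint $\delta$-necks of curvature at least $1/(2\tau)$. We call them the {\it chosen} necks. Their curvatures are bounded above, so the family is locally finite by a volume argument. Apply Theorem 2.1(iii) to each of them. By Lemma 3.1 some resulting component $M_+$ is nonstandard. Keep one such component, and let $W\subset M$ be the complement of its caps.

\medskip
By Theorem 2.1 and Lemma 3.1, the Ricci flow starting from $M_+$ at time $t_0$ is again a good solution.

\hd{Proposition 3.2.} {\it There are $K,\varepsilon_1,\tau_1>0$ with the following property. If a good solution on an interval of length $\tau\le\tau_1$ rescales to an $\varepsilon_1$-solution, then after $\tau$-surgery $R\le K/\tau$ on $M_+$. In particular $\inf_MR\le K/\tau$ at the final time.}

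\hd{Proof.} Rescale the time interval to $[0,1]$. By Theorem 2.1(iii) it is enough to bound $R$ on $W$. Suppose that there are counterexamples with $\varepsilon_k\to0$ and $\tau_k\to0$, and points $z_k\in W_k$ with
\[ Q_k:=R(z_k)\ge\tfrac12\sup_{W_k}R\to\infty . \]
Rescale further by $Q_k$.

\hd{Claim 1.} The flows based at $z_k$ subconverge to an ancient model.

If the distance from $z_k$ to $\partial W_k$ tends to infinity, or $\partial W_k$ is empty, then $R\le2$ on larger and larger balls, and Proposition 2.3 applies. Otherwise there is a center $y_k\in\partial W_k$ of a chosen neck at bounded distance from $z_k$. It is thick, and $R(y_k)\le2$. So $z_k$ is also at bounded distance from $y_k$ at the scale of $y_k$. By Lemma 2.5 the rescalings at $y_k$ converge. Hence $R(y_k)$ is comparable to $R(z_k)$, and the claim follows.

\hd{Claim 2.} $W_k$ stays within bounded distance of $z_k$.

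Take $\eta\ll\delta$. By Proposition 2.7, for large $k$ the point $z_k$ is enclosed in a bounded region by one or two $\eta$-necks whose curvatures are bounded below. Let $U$ be one of them. Before the rescaling by $Q_k$, its curvature tends to infinity. By maximality its middle part, which is a $\delta$-neck, meets a chosen neck. The two necks have nearly the same curvature, so the chosen neck lies in $U$.

The central sphere of the chosen neck is almost orthogonal to the eigenline of the least Ricci eigenvalue. It is therefore a graph over the factor $\Sp^3$ of $U$, and separates the two ends of $U$. The connected set $W_k$ does not meet this sphere. This proves Claim 2.

\medskip
By the two claims, $W_k$ has bounded volume, and $R$ lies between two positive constants on it. By Theorem 2.1(iii) the same is true of $M_{+,k}$. These bounds persist when we run the Ricci flow from $M_{+,k}$ for a short fixed time. The resulting flows are admissible. By (2.2) and Proposition 2.3 they have a complete noncompact limit with $Ric\ge0$. Such a limit has infinite volume, a contradiction. \qed

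\medskip
The point of Proposition 3.2 is that $K$ does not depend on the curvature bound before surgery.

\hd{Proposition 3.3.} {\it There are $N,\tau_0>0$ with the following property. Let $\tau\le\tau_0$, and let a good solution on $[t_0-\tau,t_0]$ satisfy $R\le N/\tau$. Then after $\tau$-surgery the Ricci flow from $M_+$ exists on $[t_0,t_0+\tau]$ and satisfies $R\le N/\tau$.}

\hd{Proof.} Otherwise there are counterexamples with $N=k$ and $\tau_k\le\tau(k,1/k)$, where $\tau_k\to0$. Rescale so that $\tau_k=1$ and the surgery takes place at time 0. By Lemma 2.4 the flow before surgery is a $1/k$-solution. So $R\le K$ on $M_{+,k}$ by Proposition 3.2.

Let $g_k(t)$ be the flow from $M_{+,k}$, and let $t_k\le1$ be the first time at which $\sup R=k$. There is $\theta>0$, independent of $k$, such that $R\le2K$ on $[0,\theta]$. Thus $t_k\ge\theta$ for large $k$, and we may assume $t_k\to t_\infty$. The flow on $[0,t_k]$ also rescales to a $1/k$-solution, by Lemma 2.4. We will find a long cylinder at time $t_k$ and follow it back to time 0.

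\hd{Claim 1.} There are points $x_k$ such that $(M_{+,k},g_k(t),x_k)$ subconverges on $(0,t_\infty]$ to a flow whose final slice is a round cylinder with $R\ge3/\theta$.

We work at time $t_k$. Choose $z_k$ with $R(z_k)\ge k/2$. By Proposition 3.2, applied to the flow on $[0,t_k]$, there is $w_k$ with $R(w_k)\le2K/\theta$. Let $\gamma_k:[0,L_k]\to M_{+,k}$ be a minimizing geodesic from $z_k$ to $w_k$, and write $R(s)=R(\gamma_k(s))$. Fix $\Lambda,\Lambda'$ as in Lemma 2.6.

The rescalings at $z_k$ converge to an ancient model. As $R>0$ on the model, $w_k$ goes to infinity and $\gamma_k$ converges to a ray. By Proposition 2.7 there are thick points $\gamma_k(s_k)$ with
\[ s_k^2R(s_k)\ge\Lambda',\qquad R(s_k)\to\infty,\qquad (L_k-s_k)^2R(s_k)\to\infty . \]
Let $s_k'>s_k$ be the first parameter at which $R(s)=3/\theta$ or $(L_k-s)^2R(s)=\Lambda$. By Lemma 2.6 every point of $\gamma_k([s_k,s_k'])$ is a center of a $\delta$-neck. So Lemma 2.5 applies at $y_k=\gamma_k(s_k')$.

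The numbers $R(y_k)$ are bounded. This is clear in the first alternative. In the second, $w_k$ is at bounded rescaled distance from $y_k$, so $R(y_k)$ is comparable to $R(w_k)$.

Hence the manifolds based at $y_k$ converge without further rescaling, and $\gamma_k(s_k)$ goes to infinity. The segments from $y_k$ back to $\gamma_k(s_k)$ converge to a ray which consists of centers of $2\delta$-necks with $R\ge3/\theta$. By (F6), $R$ is bounded on this ray. So we can choose $x_k$ on these segments, with $R(x_k)$ bounded and with the distances to both endpoints tending to infinity. Lemma 2.5 gives a limit at $x_k$ on $(0,t_\infty]$. Its final slice contains a line, so it is a round cylinder. This proves Claim 1.

\medskip
The limit manifold is $\Sp^3\times\R$, which has no complete flat or positively curved metric. By Lemma 2.2 every slice $\bar g(t)$ of the limit is a round cylinder. Thus $dR/dt=\frac23R^2$, and $\bar g(t)$ extends to a round cylinder $\bar g(0)$ with
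\[ R(0)=\Big(\frac1{R(t_\infty)}+\frac{2t_\infty}3\Big)^{-1}\ge\Big(\frac\theta3+\frac23\Big)^{-1}\ge1 . \]
The curvature of $g_k$ is uniformly bounded on $[0,\theta]$. So, under the embeddings which define the limit, $g_k(0)\to\bar g(0)$ in $C^0_{\rm loc}$.

\hd{Claim 2.} The $g_k(0)$-distance from $x_k$ to the caps tends to infinity.

A chosen neck which meets $W_k$ has curvature $Q\in[1/2,2K]$. The union of a cap with the adjacent half of its neck is a compact domain of bounded diameter. Its boundary has diameter at most $10Q^{-1/2}$, and it contains a point at distance at least $100Q^{-1/2}$ from the boundary.

In a round cylinder, every point of a compact domain lies on an axial segment with both ends on the boundary. So its distance to the boundary is at most half the diameter of the boundary. By the $C^0$ convergence, the domains just described cannot stay at bounded distance from $x_k$. This proves Claim 2.

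\medskip
Thus every $g_k(0)$-ball of fixed radius about $x_k$ lies in $W_k$ for large $k$, and is disjoint from all chosen necks. On $W_k\times[-1/2,0]$ the flow {\it before} surgery has $R\le2K+1$, by (2.4). Shi's estimates bound all derivatives of the curvature on these balls at time 0. So the balls subconverge smoothly to the cylinder $\bar g(0)$.

For large $k$, therefore, $x_k$ was a center of a $\delta$-neck of curvature at least 1 which was disjoint from all chosen necks. This contradicts the maximality of the chosen family. \qed

\hd{Proof of Theorem 1.1.} Suppose that $X$ is not standard. Let $N,\tau_0$ be as in Proposition 3.3. For small $\tau\le\tau_0$, the Ricci flow from $X$ is a good solution on $[0,\tau]$ with $R\le N/\tau$. Applying Proposition 3.3 repeatedly, we obtain a good solution on $[j\tau,(j+1)\tau]$ for every $j$. But by (2.3) no good solution reaches time $T$. \qed

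\section*{Appendix A}

{\bf Lemma A.1.} {\it Let $M^4$ be complete, with PIC and bounded geometry. Then the cross-section $\Sigma$ of any quotient neck in $M$ is $\pi_1$-injective. In particular $M$ has no quotient neck if it is simply connected, or if it has no essential incompressible space form.}

\hd{Proof.} Since $\varepsilon_0$ is small, we can make the metric a product on $\Sigma\times[-1,1]$ by a cutoff, keeping PIC. Cut along $\Sigma\times\{0\}$. If $\Sigma$ is not $\pi_1$-injective, then by van Kampen's theorem some boundary component $\Sigma'$ of the cut manifold is not $\pi_1$-injective in it. Let $\widehat M$ be the double of the component containing $\Sigma'$. It is complete, with PIC and bounded geometry, and $\Sigma'$ is a component of the fixed set of an isometric reflection.

We use the following theorem of Ye [Y]; see [CFP, Theorem 1.1(ii)]. If a compact submanifold of a complete manifold with bounded geometry is not $\pi_1$-injective, then there is a branched minimal disk which meets it orthogonally along the boundary, and which minimizes area among disks whose boundaries lie in some nontrivial free homotopy class of the submanifold.

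Apply this to $\Sigma'\subset\widehat M$. The disk and its mirror image form a branched minimal sphere $u:\Sp^2\to\widehat M$. Now we argue as in [MM]. The complexified normal bundle of $u$ is the sum of two dual isotropic holomorphic line bundles. One of them has nonnegative degree, and hence a nonzero holomorphic section $s$. The second variation formula (see [MW]) gives
\[ \delta^2{\rm Area}(\operatorname{Re}s)+\delta^2{\rm Area}(\operatorname{Im}s)
=4\int\Big(|\nabla^\perp_{\bar z}s|^2-|\nabla^\top_zs|^2-Rm(s,u_z,\bar s,\overline{u_z})\Big)dx\,dy . \]
This is negative by PIC, since $s$ and $u_z$ span an isotropic plane almost everywhere. So some real normal field $V$ has negative second variation on one of the two hemispheres.

Along the equator $V$ is tangent to $\Sigma'$, which is totally geodesic. So the variation $\exp_u(tV)$ keeps the boundary of that hemisphere in $\Sigma'$ and decreases its area. But both hemispheres are minimizers, a contradiction. \qed

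\section*{Appendix B}

{\bf Proof of Proposition 2.3.} All distances refer to time 0. Let $y_k$ be at bounded distance from $x_k$. Pull the flow back by the exponential map at $y_k$ to a small fixed ball. By Shi's estimates a subsequence converges to a flow with $Rm\in\cC$, which we call a {\it local limit}.

Pass to a subsequence for which the local limit at $x_k$ exists. It is not flat. Any $y_k$ as above is joined to $x_k$ by a chain of boundedly many overlapping balls. So by Lemma 2.2 either all local limits have $Rm>0$ at time 0, or all are pieces of the cylinder with $R=1$.

We will show that $\operatorname{diam}M_k\to\infty$ and that $\inj(x_k)$ does not tend to 0. Hamilton's compactness theorem then gives a noncompact limit. Its earlier slices are complete since $Ric\ge0$. In the first case it is of type (a), by (F5). In the second it is a noncompact quotient of the cylinder without quotient necks, so it is of type (b) or (c).

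\hd{Case 1:} {\it the local limits have $Rm>0$.} On each ball $B(x_k,r)$ we have $Rm\ge\mu(r)>0$ for large $k$. If the diameters were bounded, $M_k$ would be closed and standard by (F1). So they tend to infinity.

Let $(Y,x)$ be a Gromov--Hausdorff limit. It is a noncompact Alexandrov space of nonnegative curvature. By compactness of the space of directions at $x$, there is $r\ge16$ such that every segment of length $r$ from $x$ makes an angle at most $\pi/3$ with some ray from $x$. For $L\ge2r$, Toponogov's theorem then shows that the endpoint of such a segment is within $L-4$ of the point at distance $L$ on that ray. Fix a large $L$ and put
\[ u_k=\dist(\,\cdot\,,M_k\setminus B(x_k,L)). \]
Then $u_k(x_k)=L$, while $u_k<L-3$ on $\partial B(x_k,r)$ for large $k$. So
\[ D_k=\{u_k\ge L-1\}\cap B(x_k,r) \]
is compact and contains $x_k$.

On $B(x_k,r+1)$, apply the second variation formula along a segment realizing $u_k$, with a field decaying linearly. In directions normal to the segment it gives, in the barrier sense,
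\[ \nabla^2u_k\le u_k^{-1}-\mu(r+2)(1-u_k^{-1})^2 . \]
This is negative if $L$ was chosen large enough. Hence $e^{-u_k}$ is strictly convex on $B(x_k,r+1)$.

Suppose that $\inj(x_k)\to0$, and let $p$ minimize $\inj$ on $D_k$. Since the curvature is bounded, there is a geodesic loop at $p$ of length $2\inj(p)$. By convexity it lies in $D_k$. Its midpoint $q$ has $\inj(q)\le\inj(p)$, so equality holds. By Klingenberg's lemma at $q$, the loop is smooth at $p$. But a closed geodesic cannot carry a strictly convex function.

\hd{Case 2:} {\it the local limits are cylindrical and $\operatorname{diam}M_k\to\infty$.} Suppose that $\vol B(x_k,1)\to0$. Let $y_k$ be the midpoint of a segment from $x_k$ to $x_k'$ of length $2r_k$. Let $r_k\to\infty$ so slowly that $\vol B(y_k,1)\to0$ and all local limits at points of $B(x_k,10r_k)$ are still the cylinder with $R=1$.

The functions $u_k=d(x_k,\cdot)-r_k$ and $d(x_k',\cdot)-r_k$ have Hessians at most $o(1)$ at bounded distance from $y_k$. Their sum tends to 0 there, by Toponogov's theorem. So in each local limit $u_k$ converges to an affine function with unit gradient, that is, to an axial coordinate. Mollify $u_k$ at a small fixed scale, using the exponential map and a radial kernel. The resulting functions $\tilde u_k$ satisfy $|\nabla\tilde u_k|\to1$ and $\nabla^j\tilde u_k\to0$ for $j\ge2$, uniformly at bounded distance from $y_k$.

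Let $\Sigma_k$ be the component through $y_k$ of a level set of $\tilde u_k$. Its sectional curvatures tend to $1/6$ near $y_k$, so it is closed by Myers' theorem. The gradient flow of $\tilde u_k$ gives an embedded $\Sigma_k\times[-3,3]$ whose metric is asymptotically a product. As there is no quotient neck, $\Sigma_k$ is simply connected. Klingenberg's estimate for $1/4$-pinched manifolds now bounds $\inj(\Sigma_k)$ from below. This contradicts $\vol B(y_k,1)\to0$.

\hd{Case 3:} {\it the local limits are cylindrical and the diameters are bounded.} We show that $M_k$ is standard for large $k$, contrary to admissibility. The least Ricci eigenvalue defines a line field, so $\chi(M_k)=0$. Hence $\pi_1(M_k)$ is infinite, since closed simply connected 4-manifolds have $\chi\ge2$.

The universal cover $\widetilde M_k$ has no quotient neck, by Lemma A.1. It has a line within bounded distance of every point. By Case 2 it converges to the round cylinder for any choice of base points. So all its points are centers of $\eta_k$-necks, with $\eta_k\to0$.

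By [H6, Section C2], such necks carry a unique foliation by constant mean curvature spheres close to the cross-sections. Thus $\widetilde M_k\cong\Sp^3\times\R$ has a foliation by nearly round spheres which is invariant under the deck group. The leaves descend to incompressible space forms in $M_k$, and the two-sided ones must be spheres. So the deck group acts effectively, properly and cocompactly on the leaf space $\R$. It is therefore infinite cyclic or infinite dihedral.

In the first case $M_k$ is an $\Sp^3$-bundle over $\Sp^1$, hence $\Sp^3\times\Sp^1$ or $\Sp^3\widetilde\times\Sp^1$ by Cerf's theorem [Ce]. In the second it is a union of two twisted interval bundles over $\RP^3$, hence $\RP^4\#\RP^4$. \qed

\end{document}
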